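\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\mathbf{k}}

\begin{document}

\title{A short proof of the finite atlas theorem for solution manifolds of systems with discrete state-dependent delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g,d_1,\ldots,d_\kk$ be continuously differentiable and let $L$ be a continuous linear map of finite rank on $C([-r,0],\R^n)$. The right hand side of
$$
x'(t)=g(x(t-d_1(Lx_t)),\ldots,x(t-d_\kk(Lx_t)))
$$
is a functional $f$ on an open set $U\subset C^1([-r,0],\R^n)$. Under an additional hypothesis, Walther covered the solution manifold $X_f\subset U$ by at most $2^\kk$ almost graphs over the space $X_0=\{\phi:\phi'(0)=0\}$. Krisztin and Walther removed the hypothesis and showed that one almost graph suffices. We give a short proof of both results. Splitting $g$ into compactly supported pieces reduces the problem to one contraction of the whole space $\R^{n\kk}$, and yields a diffeomorphism of $U$ onto itself which takes $X_f$ to $X_0\cap U$ and fixes $X_f\cap X_0$ pointwise.
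\end{abstract}

\bigskip
\noindent
Key words: State-dependent delay, solution manifold, almost graph

\medskip
\noindent
MSC: 34K05, 34K43

\section{Introduction}

Fix $r>0$ and $n\in\N$. We equip $C_n=C([-r,0],\R^n)$ with the maximum norm $|\cdot|$, and $C^1_n=C^1([-r,0],\R^n)$ with the norm $|\phi|_1=|\phi|+|\phi'|$. To a map $f$ from an open set $U\subset C^1_n$ into $\R^n$ belong the equation $x'(t)=f(x_t)$, where $x_t(s)=x(t+s)$, and the {\it solution manifold}
$$
X_f=\{\phi\in U:\phi'(0)=f(\phi)\}.
$$
For equations with state-dependent delay this is the state space on which solution operators are continuously differentiable \cite{W03,HKWW}. The question is how closely $X_f$ resembles the closed subspace $X_0=\{\phi\in C^1_n:\phi'(0)=0\}$, which has codimension $n$.

We use the terminology of \cite{W22a}. Let $\mathcal O\subset C^1_n$ be open, and suppose that $\chi\mapsto\chi+\alpha(\chi)$ is a diffeomorphism from an open subset $D$ of $X_0$ onto $X_f\cap\mathcal O$. Then $X_f\cap\mathcal O$ is a {\it graph} (over $X_0$) if the values of $\alpha$ lie in a closed complement of $X_0$. It is an {\it almost graph} if $\alpha(\chi)=0$ for $\chi\in D\cap X_f\cap\mathcal O$ and $\alpha(\chi)\notin X_0$ for all other $\chi\in D$. An {\it almost graph diffeomorphism} is a diffeomorphism $A$ from $\mathcal O$ onto an open subset of $C^1_n$ which fixes the points of $X_0\cap X_f\cap\mathcal O$ and satisfies
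$$
A(X_f\cap\mathcal O)=X_0\cap A(\mathcal O).
$$

Such a map shows that $X_f\cap\mathcal O$ is a submanifold of codimension $n$, provides a chart for it, and makes it an almost graph. For the last claim take $\alpha=A^{-1}-id$ on $D=X_0\cap A(\mathcal O)$. This map vanishes on $D\cap X_f\cap\mathcal O$. If $\alpha(\chi)\in X_0$, then $A^{-1}(\chi)$ lies in $X_0\cap X_f\cap\mathcal O$ and is fixed by $A$, so $\chi\in X_f\cap\mathcal O$. Note also that a diffeomorphism $A$ on an open set $\mathcal O\subset U$ is an almost graph diffeomorphism as soon as
\begin{equation}\label{ag}
A(\phi)'(0)=\phi'(0)-f(\phi)\ \mbox{ for all }\phi\in\mathcal O,\quad\mbox{and}\quad A(\phi)=\phi\ \mbox{ if }f(\phi)=0.
\end{equation}

The systems under consideration are
$$
x'(t)=g(x(t-d_1(Lx_t)),\ldots,x(t-d_\kk(Lx_t))).
$$
Here $L:C_n\to F$ is linear and continuous, $\dim F<\infty$, the sets $W\subset F$ and $V\subset\R^{n\kk}=(\R^n)^\kk$ are open, and the maps $g:V\to\R^n$ and $d_k:W\to[0,r]$, $k\in K=\{1,\ldots,\kk\}$, are continuously differentiable. Put
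$$
E_w\phi=(\phi(-d_1(w)),\ldots,\phi(-d_\kk(w)))\quad\mbox{for }w\in W,
$$
and $\widehat\phi=E_{L\phi}\phi$ if $L\phi\in W$. The system becomes $x'(t)=f(x_t)$ with
$$
U=\{\phi\in C^1_n:L\phi\in W,\ \widehat\phi\in V\},\qquad f(\phi)=g(\widehat\phi).
$$
We assume $U\neq\emptyset$. For $J\subset K$ let
\begin{align*}
W^J&=\{w\in W:d_k(w)>0\mbox{ for all }k\in K\setminus J\}, & U^J&=U\cap L^{-1}(W^J),\\
W_J&=\{w\in W^J:d_k(w)=0\mbox{ for all }k\in J\}, & U_J&=U\cap L^{-1}(W_J).
\end{align*}
The sets $X_{fJ}=X_f\cap U_J$ are disjoint and cover $X_f$.

\medskip

Walther's finite atlas theorem \cite[Theorems 3.5, 4.7, 4.8]{W22a} states that for $U_J\ne\emptyset$ there is an almost graph diffeomorphism on a neighbourhood of $X_{fJ}$. Thus $X_f$ has an atlas of
$$
\#\{J\subset K:U_J\neq\emptyset\}\le2^\kk
$$
charts whose domains are almost graphs. The theorem assumes one of the following conditions.
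\begin{itemize}
\item[(b)] $g$ is bounded.
\item[(d1b)] $d_1=0$, and $g$ is bounded on $\{(v_1,\ldots,v_\kk)\in V:|v_1|\le c\}$ for each $c>0$.
\item[(J)] $U=U_J$ for some $J\subset K$.
\end{itemize}

Sections 2 and 3 contain a complete proof which uses none of these conditions. We write $g=\sum_ig_i$ with compactly supported maps $g_i$, and show in Theorem 3.2 that
$$
A(\phi)=\phi-\sum_iY_i\,g_i(\widehat\phi)
$$
is an almost graph diffeomorphism of $U$ onto $U$, for suitable linear maps $Y_i:\R^n\to C^1_n$. The theorems of \cite{W22a} also describe the form of their charts, and give a graph near $X_{fK}$. Section 4 is a supplement which obtains these details from the same construction.

\medskip

The closest earlier work is by Krisztin and Walther \cite{KW}. Following the case study \cite{W22b}, they proved that one chart suffices and that the three conditions can be dropped. From them we take the ansatz $A(\phi)=\phi-G(\widehat\phi)$, with $G(v)\in\ker L$ of slope $g(v)$ at $0$ and small in $C_n$, and the idea of inverting $A$ through an equation for $\widehat\phi$. In \cite{KW} this equation is posed on $V$, which need not be complete or convex. So a field of transversals to $X_0$ is built along an exhaustion of $V$, with pointwise bounds for the field and its partial derivatives in terms of $g$, $Dg$, and the distance to $\partial V$. Estimates of the remainder and of its derivative follow, and then separate proofs that the image is open and that the map is injective \cite[Propositions 2.2, 3.1, 3.2]{KW}.

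What is new here is to split $g$ instead. Each piece $g_i$ is Lipschitz continuous on all of $\R^{n\kk}$, so it needs only one constant map $Y_i$, and a geometric series gives a contraction of the whole space. No derivative of $G$ has to be computed and no distance to $\partial V$ has to be controlled. The unique fixed point gives injectivity and the image at once. The resulting equation $A(U)=U$ is not stated in \cite{KW}.

Lemma 2.1 combines \cite[Proposition 4.1]{W21} and \cite[Lemma 2.1]{KW}; we include a proof. Graph representations under a global bound on the derivatives of $f$ go back to Krisztin and Rezounenko \cite[proof of Lemma 1]{KR}. More general delays are studied in \cite{W26}. Recently DiPaulo \cite{D} mapped $X_f$ onto an open subset of $X_0$ for all $f$ in the class of \cite{W03}. That proof also uses a series of small functions multiplied by cut-off maps. These are made from finite rank approximations of $f$, and invertibility comes from a triangular structure and a spectral radius computation. The result does not assert that $X_f\cap X_0$ stays fixed, and in its generality $X_f$ need not be an almost graph over $X_0$. For example, let $n=1$, $f(\phi)=0$ for $\phi'(0)<1$, and $f(\phi)=2$ for $\phi'(0)>1$. Then $X_f$ contains $X_0$ properly, which is impossible for an almost graph over $X_0$.

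\medskip

{\bf Notation, preliminaries.} We set $\N=\{1,2,\ldots\}$. Diffeomorphisms are of class $C^1$, and $\|\cdot\|$ denotes operator norms. On $\R^{n\kk}$ we use $|v|=\max_k|v_k|$, so that
\begin{equation}\label{E}
|E_w\phi|\le|\phi|.
\end{equation}

The map $W\times C^1_n\ni(w,\phi)\mapsto E_w\phi$ is continuously differentiable. To see this, continue each $\phi\in C^1_n$ to $\R$ by its tangent lines at $-r$ and $0$. The map $(\phi,t)\mapsto\phi(t)$ on $C^1_n\times\R$ has the partial derivatives $\chi\mapsto\chi(t)$ and $\phi'(t)$. Both are continuous in $(\phi,t)$, since $|\chi(t)-\chi(s)|\le|\chi|_1|t-s|$ and $|\phi'(t)-\psi'(t)|\le|\phi-\psi|_1$. Now apply the chain rule. In particular $U$ is open, and $\phi\mapsto\widehat\phi$ and $f$ are continuously differentiable on $U$.

Besides the Contraction Mapping Principle and the Implicit Function Theorem we need only partitions of unity: for every open cover of an open set $\Omega$ in a finite-dimensional space there are continuously differentiable functions $\theta_i\ge0$, $i\in\N$, each with compact support in a member of the cover, such that the supports are locally finite in $\Omega$ and $\sum_i\theta_i=1$ on $\Omega$.

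\section{Small functions with prescribed slope}

The last assertion of the following lemma is used only in Section 4.

\begin{lem}
For every $\epsilon>0$ there is a linear map $Y:\R^n\to C^1_n$ with
$$
LYx=0,\qquad(Yx)'(0)=x,\qquad|Yx|\le\epsilon|x|\qquad\mbox{for all }x\in\R^n.
$$
Given $z\in[-r,0)$, one can achieve that all $Yx$ vanish on $[-r,z]\cup\{0\}$.
\end{lem}

{\bf Proof.} Let $Z$ be the space of all $\phi\in C^1_n$ which vanish on $[-r,z]\cup\{0\}$. For $m\ge1/|z|$ put $s_m(t)=t\,(\max\{0,1+mt\})^2$. Then $s_m'(0)=1$, $|s_m|\le1/m$, and $s_mx\in Z$ for $x\in\R^n$. Each $\phi\in Z$ is the uniform limit of the maps $\phi-s_m\phi'(0)\in Z\cap X_0$. As subspaces of $F$ are closed, $L(Z\cap X_0)=LZ$. Choose a linear map $S:LZ\to Z\cap X_0$ with $LS=id$, and $c\ge0$ with $|SL\phi|\le c|\phi|$ on $Z$. Then
$$
Yx=s_mx-SL(s_mx)
$$
has all the required properties once $(1+c)/m\le\epsilon$. $\Box$

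\begin{prop}
There is a map $G:\R^{n\kk}\to C^1_n\cap\ker L$, continuously differentiable on $V$ and zero outside $V$, with the following properties.

(i) $|G(v)-G(\tilde v)|\le\frac12|v-\tilde v|$ for all $v,\tilde v$ in $\R^{n\kk}$.

(ii) For $v\in V$ we have $G(v)'(0)=g(v)$, and $G(v)=0$ if $g(v)=0$.
\end{prop}

{\bf Proof.} Take a partition of unity $(\theta_i)$ on $V$ with compact supports in $V$. The maps $g_i=\theta_ig$, extended by zero to $\R^{n\kk}$, are continuously differentiable with compact support, hence Lipschitz continuous. Choose $\epsilon_i>0$ with
\begin{equation}\label{eps}
\epsilon_i\,\mathrm{Lip}(g_i)\le2^{-i-1},
\end{equation}
let $Y_i$ be given by Lemma 2.1 for $\epsilon=\epsilon_i$, and set
$$
G(v)=\sum_{i=1}^\infty Y_i\,g_i(v).
$$
The sum is locally finite on $V$, and all its terms vanish outside $V$. Property (i) follows from $\sum_i2^{-i-1}=\frac12$. Property (ii) follows from $g_i=\theta_ig$ and $\sum_i\theta_i=1$. $\Box$

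\medskip

Estimate (i) refers to the maximum norm. As a map into $C^1_n$, $G$ may be discontinuous on $\partial V$, which will do no harm.

\section{An almost graph diffeomorphism of the whole domain}

The next proposition will be applied to $\Gamma(w,v)=G(v)$. Dependence on $w$ is admitted for the sake of Section 4.

\begin{prop}
Let $\Gamma:W\times\R^{n\kk}\to C^1_n\cap\ker L$ be continuously differentiable on $W\times V$ and zero elsewhere. Suppose that for each $w\in W$ the map $v\mapsto E_w\Gamma(w,v)$ has Lipschitz constant at most $\frac12$. Then
$$
A(\phi)=\phi-\Gamma(L\phi,\widehat\phi)
$$
defines a diffeomorphism of $U$ onto $U$.
\end{prop}

{\bf Proof.} 1. For $\chi\in C^1_n$ with $w=L\chi\in W$, the contraction
$$
T_\chi:\R^{n\kk}\ni v\mapsto\widehat\chi+E_w\Gamma(w,v)\in\R^{n\kk}
$$
has a unique fixed point $p(\chi)$. A point $v\notin V$ is fixed if and only if $v=\widehat\chi$. Therefore
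\begin{equation}\label{V}
p(\chi)\in V\quad\Longleftrightarrow\quad\widehat\chi\in V\quad\Longleftrightarrow\quad\chi\in U.
\end{equation}
The map $(\chi,v)\mapsto v-T_\chi(v)$ is continuously differentiable on $U\times V$. Its derivative with respect to $v$ is invertible since $\|DT_\chi(v)\|\le\frac12$. By the Implicit Function Theorem and uniqueness of the fixed point, $p$ is continuously differentiable on $U$. So are $A$ and
$$
B:U\ni\chi\mapsto\chi+\Gamma(L\chi,p(\chi))\in C^1_n.
$$

2. Let $\chi\in U$ and $\phi=B(\chi)$. Then $L\phi=L\chi$ and $\widehat\phi=T_\chi(p(\chi))=p(\chi)\in V$. Hence $\phi\in U$ and $A(\phi)=\chi$.

Conversely, let $\phi\in U$ and $\chi=A(\phi)$. Then $L\chi=L\phi$ and $T_\chi(\widehat\phi)=\widehat\phi$, so $p(\chi)=\widehat\phi\in V$. Hence $\chi\in U$ by (\ref{V}), and $B(\chi)=\phi$. $\Box$

\begin{thm}
(i) The map $A(\phi)=\phi-G(\widehat\phi)$ is an almost graph diffeomorphism of $U$ onto $U$. Thus $X_f$ is a continuously differentiable submanifold of codimension $n$ and an almost graph over $X_0$, with a global chart onto $X_0\cap U$.

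(ii) If $J\subset K$ and $U_J\neq\emptyset$, then $X_{fJ}\neq\emptyset$, and $A$ restricts to an almost graph diffeomorphism of the open set $U^J\supset X_{fJ}$ onto itself. The almost graphs $X_f\cap U^J$ are the domains of an atlas with $\#\{J\subset K:U_J\neq\emptyset\}\le2^\kk$ charts.
\end{thm}

{\bf Proof.} 1. By (\ref{E}) and Proposition 2.2 (i), Proposition 3.1 applies to $\Gamma(w,v)=G(v)$. Proposition 2.2 (ii) gives (\ref{ag}). This proves (i).

2. As $LA(\phi)=L\phi$, the sets $U^J$ and $U_J$ are mapped onto themselves, and (\ref{ag}) holds on $U^J$. It remains to find a point in $X_{fJ}$. Take $\phi\in U_J$ and put $\chi=\phi-Y\phi'(0)$, with $Y$ from Lemma 2.1. Then $\chi\in X_0$, $L\chi=L\phi$, and $|\widehat\chi-\widehat\phi|\le\epsilon|\phi'(0)|$. For small $\epsilon$ we get $\chi\in X_0\cap U_J$, hence $A^{-1}(\chi)\in X_{fJ}$. $\Box$

\section{On the form of the charts where delays vanish}

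Fix $J\subset K$ with $U_J\neq\emptyset$. The chart near $X_{fJ}$ in \cite{W22a} is a restriction of
$$
R^J:U^J\ni\phi\mapsto\phi-Y^J(L\phi)\phi'(0)\in X_0.
$$
Here the linear maps $Y^J(w):\R^n\to C^1_n$ depend continuously differentiably on $w\in W^J$ and satisfy
\begin{equation}\label{YJ}
\begin{gathered}
LY^J(w)x=0,\qquad(Y^J(w)x)'(0)=x,\qquad(Y^J(w)x)(0)=0,\\
Y^J(w)x=0\ \mbox{ on }[-r,-d_k(w)]\ \mbox{ for }k\in K\setminus J.
\end{gathered}
\end{equation}
For $J=K$ the map $Y^K$ is taken to be constant. Then $R^K$ is defined on all of $C^1_n$ and is the projection onto $X_0$ along $Q=Y^K\R^n$.

Such maps exist. For $J=K$ use Lemma 2.1. For $J\ne K$ the open sets $\{w\in W:d_k(w)>-z\mbox{ for all }k\in K\setminus J\}$, $-r\le z<0$, cover $W^J$. On each of them Lemma 2.1 gives a constant solution of (\ref{YJ}). As (\ref{YJ}) is preserved by convex combinations, a partition of unity joins these solutions. In what follows $Y^J$ is any map as described.

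\begin{thm}
There is an open set $\mathcal O_J$ with $U_J\subset\mathcal O_J\subset U^J$ on which
$$
A_J(\phi)=\phi-Y^J(L\phi)f(\phi)
$$
is an almost graph diffeomorphism. On the almost graph $N_J=X_f\cap\mathcal O_J$ it agrees with $R^J$. So $R^J$ maps $N_J$ diffeomorphically onto an open subset of $X_0$, with inverse
$$
\chi\mapsto\chi+Y^J(L\chi)f(A_J^{-1}(\chi)).
$$
For $J=K$ the set $N_K$ is the graph of $\gamma:R^KN_K\ni\chi\mapsto Y^Kf(A_K^{-1}(\chi))\in Q$.
\end{thm}

{\bf Proof.} 1. Let $g_i,\epsilon_i,Y_i$ be as in the proof of Proposition 2.2. The set $W_J$ is closed in $W^J$. By (\ref{YJ}), the continuous function $w\mapsto\|E_wY^J(w)\|$ vanishes on it. Choose continuously differentiable functions $\beta_i:W^J\to[0,1]$ such that $\beta_i=1$ near $W_J$, and $\beta_i(w)=0$ if $\|E_wY^J(w)\|\ge\epsilon_i$. Set
$$
\Gamma(w,v)=\sum_{i=1}^\infty\big[\beta_i(w)Y^J(w)+(1-\beta_i(w))Y_i\big]g_i(v).
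$$
The composition of $E_w$ with the $i$-th bracket has norm at most $\epsilon_i$. By (\ref{eps}), Proposition 3.1 applies with $W^J$ in place of $W$. So $\phi\mapsto\phi-\Gamma(L\phi,\widehat\phi)$ is a diffeomorphism of $U^J$.

2. Each point of $U_J$ has an open neighbourhood in $U^J$ on which $g_i(\widehat\phi)$ vanishes identically for all but finitely many $i$, and $\beta_i(L\phi)=1$ for the remaining $i$. On the union $\mathcal O_J$ of these neighbourhoods the diffeomorphism from Part 1 equals $A_J$. By (\ref{YJ}), $A_J$ satisfies (\ref{ag}) and $LA_J(\phi)=L\phi$. The other assertions follow since $f(\phi)=\phi'(0)$ on $X_f$. $\Box$

\medskip

Finally, in \cite[Theorem 3.5 (ii)]{W22a} the neighbourhood of $X_{fK}$ is a full cylinder in the direction $Q$. This is the only place where the additional conditions enter.

\begin{cor}
Suppose $U_K\neq\emptyset$, and that (b) or (d1b) holds or $U=U_K$. Then there is a set $D\subset R^KN_K$, open in $X_0$, with
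$$
X_{fK}\subset X_f\cap(D+Q)=\{\chi+\gamma(\chi):\chi\in D\}.
$$
The map $\phi\mapsto\phi-\gamma(R^K\phi)$ is an almost graph diffeomorphism of $D+Q$ onto itself which agrees with $R^K$ on $X_f\cap(D+Q)$.
\end{cor}

{\bf Proof.} 1. Let $\phi_0\in X_{fK}$ and $\chi_0=R^K\phi_0$. We claim that every $\phi\in X_f$ with $R^K\phi$ close enough to $\chi_0$ lies in $\mathcal O_K$. If $U=U_K$ this holds because $\mathcal O_K=U$. Otherwise use $\phi(0)=(R^K\phi)(0)$. By (b) or (d1b) there is $c$ with $|f(\phi)|\le c$ for all $\phi\in U$ with $|R^K\phi-\chi_0|_1<1$. The elements of the compact set
$$
M=\{\chi_0+Y^Kx:|x|\le c\}
$$
have the same image under $L$ and the same value at $0$ as $\phi_0$. Hence $M\subset U_K\subset\mathcal O_K$, and $\mathcal O_K$ contains the $\delta$-neighbourhood of $M$ for some $\delta\in(0,1)$. For $\phi\in X_f$ with $|R^K\phi-\chi_0|_1<\delta$ we obtain $\phi=R^K\phi+Y^Kf(\phi)\in\mathcal O_K$.

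2. By Part 1, $R^KX_{fK}$ has an open neighbourhood $D\subset R^KN_K$ in $X_0$ with $X_f\cap(D+Q)\subset N_K$. Theorem 4.1 now gives the displayed relation. For $\chi\in D$ and $q\in Q$ the map in question reads $\chi+q\mapsto\chi+q-\gamma(\chi)$. Its inverse is $\chi+q\mapsto\chi+q+\gamma(\chi)$. On the graph of $\gamma|D$ it acts as the projection $R^K$, with image $D=X_0\cap(D+Q)$, and so it fixes the points of this graph in $X_0$. $\Box$

\end{document}
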